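\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title{The optimal gap theorem for Yang--Mills fields on the Euclidean spheres in all dimensions via fundamental matrices}
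\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Yang--Mills field on the unit sphere $\Sp^n$, $n\geq5$. Bourguignon and Lawson showed that $|F|^2\leq\frac12\binom n2$ forces $F$ to vanish. We prove that the optimal constant is $\binom n2$ for every $n\geq5$. If $|F|^2\leq\binom n2$, then, up to a trivial summand, the bundle is flat, the tangent bundle, or a real spinor bundle of rank $8$; the last case occurs exactly when $5\leq n\leq8$. We first estimate the cubic term of the Bochner identity by the fundamental matrix of $F$ and obtain $\int|F|^4\big(|F|^2-\binom n2\big)\geq0$, with equality only for parallel fields. We then classify the parallel fields which attain equality. For the structure group $SU(2)$ on $\Sp^5$, we show that the optimal constant is $12$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the optimal constant in the gap theorem of Bourguignon--Lawson for Yang--Mills fields on the unit sphere $\Sp^n$, for all $n\geq5$.

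Gap theorems of this kind began with minimal submanifolds of spheres. J. Simons \cite{S} found the first gap for the squared norm of the second fundamental form, and Chern--do Carmo--Kobayashi \cite{C-D-K} studied the equality case. Li--Li \cite{L-L} made the constant independent of the codimension. The optimal constant in dimensions $n\geq3$ was obtained recently by Ge--Jia--Li \cite{G-J-L}.

The gauge-theoretic counterpart is due to Bourguignon--Lawson--Simons \cite{B-L-S} and Bourguignon--Lawson \cite{B-L}. Let $E\to\Sp^n$ be a Riemannian vector bundle with a Yang--Mills connection of curvature $F$, and put
$$
|F|^2=\sum_{i<j}|F_{ij}|^2,\qquad \lan\xi,\eta\ran=-\tfrac12\tr(\xi\eta)\quad\text{for }\xi,\eta\in\so(E).
$$
It is proved in \cite{B-L} that, for $n\geq5$, the pointwise condition
$$
|F|^2\leq\frac12\binom n2
$$
implies $F\equiv0$. For $n=3,4$ the same bound is attained by spinor bundles, so it is optimal there. For $n\geq5$ it is not attained, while the tangent bundle has $|F|^2\equiv\binom n2$. This leaves the problem of locating the first gap between these two numbers. Later work established integral gaps; see Min-Oo \cite{M}, Gerhardt \cite{Ge} and Feehan \cite{F}. Sharp versions are known in dimension four, by Gursky--Kelleher--Streets \cite{G-K-S} and Vieira \cite{V}. We have not found an improvement of the pointwise constant for $n\geq5$ in the literature.

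Our approach comes from submanifold theory. Z. Q. Lu \cite{Lu} and Liu--Yang \cite{L-Y1,L-Y2} obtained optimal pinching theorems by working with the Gram matrix of the shape operators, called the fundamental matrix, in place of its trace. In \cite{L-Y2}, a commutator inequality bounds the nonlinear term of Simons' identity by the eigenvalues of this matrix. Equality is shown to force parallelism, and the parallel examples are then examined by Lie theory. We follow the same plan. Regard $F$ as a linear map on $\Lambda^2T\Sp^n$. We call
$$
S=F^t\circ F,\qquad S_{ijkl}=\lan F_{ij},F_{kl}\ran,
$$
the \emph{fundamental matrix} of $F$. Its eigenvalues
$$
\la_1\geq\cdots\geq\la_N\geq0,\qquad N:=\binom n2,
$$
are gauge invariant, and their sum is $|F|^2$.

The first part of the paper applies to any compact structure group $G$ whose Lie algebra $\g$ carries an invariant inner product with
\begin{equation}\label{eq:norm}
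|[\xi,\eta]|^2\leq2|\xi|^2|\eta|^2\qquad\text{for all }\xi,\eta\in\g.
\end{equation}
By \cite[Lemma 2.30]{B-L}, the above inner product on $\so(E)$ has this property. We prove the following integral inequality, which needs no pinching assumption.

\begin{thm}\label{thm:integral}
Let $F$ be a Yang--Mills field on $\Sp^n$, $n\geq5$, whose structure group satisfies \eqref{eq:norm}. Then
$$
\int_{\Sp^n}|F|^4\left(|F|^2-\binom n2\right)\geq0.
$$
If equality holds, then $F$ is parallel, i.e., $\n F\equiv0$.
\end{thm}

For $5\leq n\leq8$, the constant $\binom n2$ cannot be reached by discarding the gradient term of the Bochner identity and estimating the rest pointwise; see Remark \ref{rem:pointwise}. The proof therefore has an algebraic step and a differential step.

In the algebraic step, we restrict $F$ to the self-dual $2$-forms of a $4$-plane and average over all $4$-planes. This bounds the cubic term of the Bochner identity by a function of $S$ alone, and the bound is exact for the tangent bundle. Two components of $S$ enter with an unfavorable sign: the trace-free part $T^\circ$ of its Ricci contraction, and the Pontryagin form $P=\lan F\wedge F\ran$. Both satisfy conservation laws, which give in the differential step
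$$
\int|P|^2\leq\frac{2}{n-1}\int|F|^2|\n F|^2,\qquad
n\int|T^\circ|^2\leq\int\Big(\frac43|F|^2|\n F|^2+\frac14\big|\n|F|^2\big|^2\Big).
$$
The gradient terms absorb both errors as soon as $n\geq5$.

Two of these devices have precedents for submanifolds. Averaging over tangent directions was used by Montiel--Ros--Urbano \cite{M-R-U}. Combining a weighted Simons identity with divergence identities is the method of \cite{G-J-L}, and one of the identities used there, taken from Li--Zhao \cite{L-Z}, involves the stress-energy tensor of the normal connection.

The second part of the paper treats parallel fields. They correspond to homomorphisms $\so(n)\to\g$, and their fundamental matrices can be read off from the weights. This leads to the main theorem.

\begin{thm}\label{thm:main}
Let $E\to\Sp^n$, $n\geq5$, be a Riemannian vector bundle with a Yang--Mills connection. If
$$
|F|^2\leq\binom n2
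$$
holds pointwise, then, up to isomorphism and the addition of a trivial flat bundle, $E$ is one of the following:
\begin{itemize}
\item a trivial flat bundle, with $F\equiv0$;
\item the tangent bundle with its Levi-Civita connection;
\item for $5\leq n\leq8$, a real spinor bundle of rank $8$ with its Levi-Civita connection.
\end{itemize}
In the last two cases, $\la_1\equiv\cdots\equiv\la_N\equiv1$ and $|F|^2\equiv\binom n2$.
\end{thm}

The pointwise bound on $|F|$ may be replaced by a condition on three eigenvalues, in the spirit of \cite{L-Y2}, or by an average.

\begin{thm}\label{thm:variants}
The conclusion of Theorem \ref{thm:main} also holds under either of the following assumptions:
\begin{enumerate}
\item[(i)] $\la_1\la_2\la_3\leq1$ pointwise;
\item[(ii)] the mean value of $|F|^q$ over $\Sp^n$ is at most $\binom n2^{q/2}$, where $q=\max\{n,12\}$.
\end{enumerate}
\end{thm}

Finally, none of the non-flat examples above has structure group $SU(2)$, and for this group the gap is wider. We give $\su(2)$ the inner product induced by its standard inclusion in $\so(4)$.

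\begin{thm}\label{thm:su2}
Let $F$ be a Yang--Mills field on $\Sp^n$, $n\geq5$, with $\g=\su(2)$. Then
$$
\int_{\Sp^n}|F|^4\left(|F|^2-\frac38(n-1)(3n-7)\right)\geq0.
$$
In particular, a non-flat $SU(2)$ Yang--Mills field on $\Sp^5$ has $\max|F|^2\geq12$, and this value is attained.
\end{thm}

We do not claim that the constant in Theorem \ref{thm:su2} is optimal for $n\geq6$.

\section{Preliminaries}

\subsection{Notation and the Bochner identity}

Throughout, $n\geq5$, connections are smooth, and integrals are taken over $\Sp^n$. Let $\{e_1,\dots,e_n\}$ be a local orthonormal frame. For a differential form, the squared norm is the sum of the squares of the components with increasing indices. We identify $\Lambda^2\R^n$ isometrically with $\so(n)$ by
$$
e_{ij}:=e_i\wedge e_j=e_ie_j^t-e_je_i^t.
$$
Thus $[e_{ij},e_{jk}]=e_{ik}$ for distinct $i,j,k$. With the convention $R_{XY}=[\n_X,\n_Y]-\n_{[X,Y]}$, the unit sphere has $R_{e_ie_j}=e_{ij}$.

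Let $Q\to\Sp^n$ be a principal $G$-bundle with a connection of curvature $F$. At each point we view $F$ as a linear map $\so(n)\to\g$, and write
$$
F_{ij}=F(e_{ij}),\qquad \tau=|F|^2=\tr S,\qquad |\n F|^2=\sum_i\sum_{k<l}|\n_iF_{kl}|^2.
$$
The Bianchi identity and the Yang--Mills equation are
\begin{equation}\label{eq:YM}
\n_iF_{kl}+\n_kF_{li}+\n_lF_{ik}=0,\qquad \sum_i\n_iF_{il}=0,
\end{equation}
and the Ricci identity reads
\begin{equation}\label{eq:ricci}
(\n^2_{ij}-\n^2_{ji})F_{kl}=[F(e_{ij}),F(e_{kl})]-F([e_{ij},e_{kl}]).
\end{equation}
Together they give
$$
\Delta F_{kl}=\sum_i\big(\n^2_{ik}F_{il}-\n^2_{il}F_{ik}\big)=2(n-2)F_{kl}-2\sum_i[F_{ki},F_{il}].
$$
Hence we have the Bochner identity of \cite{B-L},
\begin{equation}\label{eq:bochner}
\frac12\Delta\tau=|\n F|^2+2(n-2)\tau-\Phi,\qquad
\Phi:=\sum_{i,j,k}\lan[F_{ij},F_{jk}],F_{ik}\ran.
\end{equation}
We shall mostly use it after multiplication by $\tau$ and integration:
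\begin{equation}\label{eq:weighted}
\int\Big(\tau|\n F|^2+\frac12|\n\tau|^2\Big)=\int\big(\tau\Phi-2(n-2)\tau^2\big).
\end{equation}

\subsection{A commutator inequality}

\begin{lem}\label{lem:comm}
If $\g$ satisfies \eqref{eq:norm}, then for all $\xi_1,\xi_2,\xi_3\in\g$,
$$
\lan[\xi_1,\xi_2],\xi_3\ran^2\leq2\det\big(\lan\xi_a,\xi_b\ran\big).
$$
\end{lem}

\begin{proof}
The trilinear form on the left is alternating. So neither side changes when a multiple of one vector is added to another, and we may assume that the vectors are orthogonal. The inequality then follows from \eqref{eq:norm}.
\end{proof}

Equality is attained in $\so(n)$ by the orthonormal triple
\begin{equation}\label{eq:theta}
\theta_1=\frac{e_{12}+e_{34}}{\sqrt2},\qquad
\theta_2=\frac{e_{23}+e_{14}}{\sqrt2},\qquad
\theta_3=\frac{e_{13}+e_{42}}{\sqrt2},
\end{equation}
which spans $\Lambda^2_+\R^4\cong\su(2)$. If $\pi$ denotes the orthogonal projection of $\R^n$ onto $\R^4$, then
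\begin{equation}\label{eq:theta-rel}
[\theta_1,\theta_2]=\sqrt2\,\theta_3,\qquad
\theta_a\theta_b^t+\theta_b\theta_a^t=\delta_{ab}\,\pi,\qquad
\theta_a\wedge\theta_b=\delta_{ab}\,e_1\wedge e_2\wedge e_3\wedge e_4.
\end{equation}

\subsection{Examples: tangent bundles and spinor bundles}\label{subsec:examples}

A homomorphism $\rho:\so(n)\to\g$ integrates to a homomorphism $\Spin(n)\to G$. Let $Q_\rho$ be the $G$-bundle associated with the spin frame bundle $\Spin(n+1)\to\Sp^n$, with the connection induced by the Levi-Civita connection. Its curvature is $F=\rho$. It is parallel, and hence Yang--Mills. Since $\so(n)$ is simple, the invariant form $S$ is a multiple of the identity:
\begin{equation}\label{eq:lambda}
S=\la(\rho)\Id,\qquad \la(\rho)=|\rho(e_{12})|^2,\qquad \tau=N\la(\rho).
\end{equation}

The standard representation gives the tangent bundle, with $\la(\rho)=1$. In a real spin representation of dimension $d$ we have $\rho(e_{12})^2=-\frac14\Id$, so $\la(\rho)=d/8$. The irreducible real spin representations have $d=8$ for $5\leq n\leq8$, and $d\geq16$ for $n\geq9$ (see \cite[Chapter I]{L-M}). There is one of them for $n=5,6,7$, and there are two for $n=8$. Thus all non-flat bundles listed in Theorem \ref{thm:main} have $S=\Id$.

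\subsection{Decomposition of the fundamental matrix}

We give the symmetric operators on $\Lambda^2\R^n$ the inner product $\tr(SS')$. Under $O(n)$, this space is the orthogonal sum of four inequivalent irreducible subspaces (see \cite[Chapter 1]{B}):
\begin{equation}\label{eq:decomp}
\operatorname{Sym}^2(\Lambda^2\R^n)=\R\Id\oplus\operatorname{Sym}^2_0\R^n\oplus\Lambda^4\R^n\oplus\mathcal W.
\end{equation}
For a symmetric operator $S$, define a symmetric tensor $T$ and a $4$-form $P$ by
$$
T_{jk}=\sum_lS_{jlkl},\qquad P_{ijkl}=2(S_{ijkl}+S_{iklj}+S_{iljk}),
$$
and let $T^\circ$ be the trace-free part of $T$. The space $\mathcal W$ of Weyl tensors is defined by $T=0$ and $P=0$. The components of $S$ in \eqref{eq:decomp} will be written $S_0,S_1,S_2,S_3$. Then
\begin{equation}\label{eq:norms}
|S_0|^2=\frac{(\tr S)^2}{N},\qquad |S_1|^2=\frac{|T^\circ|^2}{n-2},\qquad |S_2|^2=\frac{|P|^2}{6}.
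\end{equation}

If $S$ is the fundamental matrix, and $F^\alpha$ are the components of $F$ in an orthonormal basis of $\g$, then
$$
S=\sum_\alpha F^\alpha\otimes F^\alpha,\qquad T=\sum_\alpha F^\alpha(F^\alpha)^t,\qquad P=\sum_\alpha F^\alpha\wedge F^\alpha.
$$
By \eqref{eq:YM}, we have the two conservation laws
\begin{equation}\label{eq:conservation}
dP=0,\qquad \sum_j\n_jT_{jk}=\frac12\sum_{j,l}\lan F_{jl},\n_kF_{jl}\ran=\frac12\n_k\tau.
\end{equation}

\section{Proof of Theorem 1.1}

In this section, $F$ is a Yang--Mills field on $\Sp^n$ and $\g$ satisfies \eqref{eq:norm}.

\subsection{The cubic term and the fundamental matrix}

Fix a point. For $g\in O(n)$, let $g\theta_a$ be the image of $\theta_a$ under the action on $\Lambda^2\R^n$, and consider the positive semidefinite $3\times3$ matrix
$$
S^g=\big(\lan F(g\theta_a),F(g\theta_b)\ran\big)_{1\leq a,b\leq3}.
$$
It is the compression of $S$ to the self-dual forms of the $4$-plane $g\R^4$. We write $\E$ for the average over $g\in O(n)$.

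\begin{lem}\label{lem:average}
We have $\Phi\leq2(n-2)N\,\E\sqrt{\det S^g}$.
\end{lem}

\begin{proof}
Consider the alternating $3$-form
$$
\beta(\om,\om',\om'')=\lan[F\om,F\om'],F\om''\ran
$$
on $\so(n)$, and let $\bar\beta$ be its average under $O(n)$. By invariance under sign changes of the coordinates, $\bar\beta$ vanishes on three distinct basis vectors $e_{ij}$ unless every index occurs an even number of times, that is, unless the three pairs form a triangle. By invariance under permutations, $c=\bar\beta(e_{ij},e_{jk},e_{ik})$ is the same for all distinct $i,j,k$. Therefore
$$
\bar\beta(\om,\om',\om'')=c\,\lan[\om,\om'],\om''\ran.
$$
The sum $\Phi=\sum\beta(e_{ij},e_{jk},e_{ik})$ does not depend on the frame, so
$$
\Phi=n(n-1)(n-2)c=2(n-2)Nc.
$$
On the other hand, \eqref{eq:theta-rel} and Lemma \ref{lem:comm} give
$$
\sqrt2\,c=\bar\beta(\theta_1,\theta_2,\theta_3)=\E\,\beta(g\theta_1,g\theta_2,g\theta_3)\leq\sqrt2\,\E\sqrt{\det S^g}.
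$$
The lemma follows.
\end{proof}

Let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of $S^g$, and put
\begin{equation}\label{eq:ab}
a_n=\frac{n(n-1)(n-4)}{2(n^2-4)},\qquad b_n=\frac{n(n-1)}{6(n-3)}.
\end{equation}

\begin{lem}\label{lem:moments}
We have
$$
\E\,\sigma_1=\frac{3\tau}{N},\qquad
\E\,\sigma_2\leq\frac{3}{N^2}\left(\tau^2+\frac{a_n|T^\circ|^2+b_n|P|^2}{n-2}\right).
$$
\end{lem}

\begin{proof}
Let $\Pi=\sum_a\theta_a\otimes\theta_a$. Then $\sigma_1=\lan S,g\Pi\ran$, and the first formula follows from $\E\,g\Pi=\frac3N\Id$.

Let $d_0,\dots,d_3$ be the dimensions of the summands in \eqref{eq:decomp}. By Schur's lemma, every symmetric operator $U$ satisfies
\begin{equation}\label{eq:schur}
\E\lan S,gU\ran^2=\sum_{r=0}^3\frac{|S_r|^2|U_r|^2}{d_r}.
\end{equation}
By \eqref{eq:theta-rel}, the tensors $T$ and $P$ of the operator $\Pi$ are $\frac32\pi$ and $3e_1\wedge e_2\wedge e_3\wedge e_4$. Hence \eqref{eq:norms} gives
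$$
|\Pi_0|^2=\frac9N,\qquad |\Pi_1|^2=\frac{9(n-4)}{n(n-2)},\qquad |\Pi_2|^2=\frac32,\qquad |\Pi_3|^2\leq|\Pi|^2=3.
$$
Since $d_0=1$, $d_1=\frac{(n-1)(n+2)}2$ and $d_2=\binom n4$, we obtain
\begin{equation}\label{eq:sigma1}
\E\,\sigma_1^2\leq\frac{9\tau^2}{N^2}
+\frac{18(n-4)\,|T^\circ|^2}{n(n-1)(n-2)^2(n+2)}
+\frac{|P|^2}{4\binom n4}
+\frac{3|S_3|^2}{d_3}.
\end{equation}

Next, let $U^{(1)},\dots,U^{(5)}$ be an orthonormal basis of the operators $\sum m_{ab}\,\theta_a\otimes\theta_b$ with $(m_{ab})$ symmetric and trace-free. By \eqref{eq:theta-rel}, they all lie in $\mathcal W$. Thus the trace-free part of $S^g$ satisfies
$$
\E\,|(S^g)^\circ|^2=\sum_{k=1}^5\E\lan S,gU^{(k)}\ran^2=\frac{5|S_3|^2}{d_3}.
$$
Now $\sigma_2=\frac13\sigma_1^2-\frac12|(S^g)^\circ|^2$. In the resulting bound for $\E\,\sigma_2$, the coefficient of $|S_3|^2/d_3$ is $1-\frac52<0$, so this term can be dropped. One third of the first three terms in \eqref{eq:sigma1} is the stated bound.
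\end{proof}

\begin{pro}\label{pro:algebra}
At every point,
$$
\tau\Phi-2(n-2)\tau^2\leq\frac{n-2}{N}\,\tau^2(\tau-N)+a_n|T^\circ|^2+b_n|P|^2.
$$
\end{pro}

\begin{proof}
Put $\mathcal E=(a_n|T^\circ|^2+b_n|P|^2)/(n-2)$. The eigenvalues of $S^g$ are nonnegative, so $9\det S^g\leq\sigma_1\sigma_2$. By Lemmas \ref{lem:average} and \ref{lem:moments} and the Cauchy inequality,
$$
\Phi\leq\frac{2(n-2)N}{3}\sqrt{\E\,\sigma_1\cdot\E\,\sigma_2}\leq2(n-2)\sqrt{\frac{\tau(\tau^2+\mathcal E)}{N}}.
$$
Consequently,
$$
\tau\Phi\leq2(n-2)\sqrt{\frac{\tau^3}{N}(\tau^2+\mathcal E)}\leq(n-2)\left(\frac{\tau^3}{N}+\tau^2+\mathcal E\right),
$$
which is the assertion.
\end{proof}

\begin{rem}\label{rem:pointwise}
The error terms cannot be omitted. Let $F$ be $t$ times the orthogonal projection of $\so(n)$ onto $\Lambda^2_+\R^4\subset\so(4)$, with $t>0$. Then $\tau=3t^2$ and $\Phi=12t^3$. So $\Phi>2(n-2)\tau$ as soon as $\tau>\frac34(n-2)^2$, and $\frac34(n-2)^2<\binom n2$ for $5\leq n\leq8$.
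\end{rem}

\subsection{The Pontryagin form}

We write $\iota_i$ for contraction with $e_i$. For a tensor $H=(H_1,\dots,H_n)\in\R^n\otimes\Lambda^2\R^n$, we put $H_{ikl}=(H_i)_{kl}$ and
$$
|H|^2=\sum_i|H_i|^2=\frac12\sum_{i,k,l}H_{ikl}^2.
$$

\begin{lem}\label{lem:wedge}
Let $\om$ be a $2$-form, and suppose that $\sum_i\iota_iH_i=0$. Then
$$
\Big|\sum_i\iota_i\om\wedge H_i\Big|^2\leq\frac{2(n-3)}{n-1}\,|\om|^2|H|^2.
$$
\end{lem}

\begin{proof}
Put $\kappa=\frac4{n-1}\in(0,1]$, so that the constant is $2-\kappa$. For a $3$-form $\eta$, let $Y_i=\sum_j\om_{ij}\iota_j\eta$. Then
$$
\Big\lan\sum_i\iota_i\om\wedge H_i,\ \eta\Big\ran=\lan H,Y\ran.
$$
By assumption, $H$ is orthogonal to every tensor $(e_1\wedge v,\dots,e_n\wedge v)$. Such a tensor has squared norm $(n-1)|v|^2$. Removing the corresponding component of $Y$, we see that it suffices to prove
\begin{equation}\label{eq:Y}
|Y|^2-\frac1{n-1}\Big|\sum_i\iota_iY_i\Big|^2\leq(2-\kappa)|\om|^2|\eta|^2.
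\end{equation}

Choose the frame so that $\om=\sum_pt_p\,e_{2p-1}\wedge e_{2p}$. Put $s_{2p-1}=s_{2p}=t_p$, and $s_n=0$ if $n$ is odd. Let $x_{pl}=\eta(e_{2p-1},e_{2p},e_l)$. The left side of \eqref{eq:Y} equals
$$
\sum_{j<k<l}(s_j^2+s_k^2+s_l^2)\,\eta_{jkl}^2-\kappa\sum_l\Big(\sum_pt_px_{pl}\Big)^2.
$$
If $\{j,k,l\}$ contains no pair $\{2p-1,2p\}$, then $s_j^2+s_k^2+s_l^2\leq|\om|^2\leq(2-\kappa)|\om|^2$. Every other triple is uniquely of the form $\{2p-1,2p,l\}$. Fix $l$, and let $p$ range over the pairs which do not contain $l$. Writing $x_p=x_{pl}$, we need
$$
\sum_p(2t_p^2+s_l^2)x_p^2-\kappa\Big(\sum_pt_px_p\Big)^2\leq(2-\kappa)\Big(s_l^2+\sum_pt_p^2\Big)\sum_px_p^2.
$$
Since $2-\kappa\geq1$, it is enough to treat $s_l=0$. Both sides are affine in $\kappa$, and the case $\kappa=0$ is clear. For $\kappa=1$, the left side is
$$
\sum_pt_p^2x_p^2-\sum_{p\neq p'}t_px_p\,t_{p'}x_{p'}\leq\Big(\sum_p|t_px_p|\Big)^2\leq\sum_pt_p^2\sum_px_p^2.
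$$
This proves \eqref{eq:Y}.
\end{proof}

\begin{pro}\label{pro:P}
We have
$$
\int|P|^2\leq\frac2{n-1}\int\tau|\n F|^2.
$$
\end{pro}

\begin{proof}
By the Yang--Mills equation,
$$
-d^*P=\sum_i\iota_i\n_iP=2\sum_\alpha\sum_i\iota_iF^\alpha\wedge(\n_iF)^\alpha,
$$
and each tensor $(\n F)^\alpha$ satisfies the assumption of Lemma \ref{lem:wedge}. Since
$$
\sum_\alpha|F^\alpha|\,|(\n F)^\alpha|\leq\sqrt\tau\,|\n F|,
$$
we get
\begin{equation}\label{eq:dP}
|d^*P|^2\leq\frac{8(n-3)}{n-1}\,\tau|\n F|^2.
\end{equation}
We combine this with the eigenvalue estimate of Gallot--Meyer \cite{G-M}, whose proof is short in our case. As $P$ is closed, the Weitzenb\"ock formula gives
$$
\int|d^*P|^2=\int|\n P|^2+4(n-4)\int|P|^2.
$$
Each component of $d^*P$ is a signed sum of $n-3$ components of $\n P$, and no component of $\n P$ is used twice. So $|d^*P|^2\leq(n-3)|\n P|^2$, and hence
$$
\int|d^*P|^2\geq4(n-3)\int|P|^2.
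$$
Together with \eqref{eq:dP}, this proves the proposition.
\end{proof}

\subsection{The Ricci contraction}

For the tensors $T$, $K$ and $C$ below, squared norms are sums over all indices.

\begin{lem}\label{lem:curl}
Let $\om$ be a $2$-form, and suppose that $H_{ijk}+H_{jki}+H_{kij}=0$. Put
$$
K_{ijk}=\sum_l(H_{ijl}\,\om_{kl}+H_{ikl}\,\om_{jl}),\qquad C_{ijk}=K_{ijk}-K_{jik}.
$$
Then $|C|^2\leq8|\om|^2|H|^2$.
\end{lem}

\begin{proof}
The tensor $K$ is obtained by applying the matrix $\om$ to the third slot of $H$ and subtracting the result of applying it to the second slot. Regard all tensors as elements of $(\C^n)^{\otimes3}$, and expand them in a unitary eigenbasis of $\om$. This preserves norms and permutation symmetries. The eigenvalues of $\om$ are $\sqrt{-1}\,\mu_i$, with $\mu_i$ real and $|\mu_i|\leq|\om|$, and
$$
K_{ijk}=\sqrt{-1}\,(\mu_k-\mu_j)H_{ijk}.
$$
For given $i,j,k$, put
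$$
h=(H_{ijk},H_{jki},H_{kij}),\qquad m=(\mu_k-\mu_j,\ \mu_i-\mu_k,\ \mu_j-\mu_i).
$$
The entries of each vector sum to zero, and $K$ is symmetric in its last two indices. Therefore
$$
|C_{ijk}|^2+|C_{jki}|^2+|C_{kij}|^2=\sum_{a<b}|m_ah_a-m_bh_b|^2=\frac12|m|^2|h|^2,
$$
where the last identity follows by substituting $m_3=-m_1-m_2$ and $h_3=-h_1-h_2$. The three numbers $\mu_i,\mu_j,\mu_k$ lie in an interval of length $2|\om|$, so $|m|^2\leq8|\om|^2$. Summing over $i,j,k$, we obtain $3|C|^2\leq4|\om|^2\cdot6|H|^2$.
\end{proof}

\begin{pro}\label{pro:T}
We have
$$
n\int|T^\circ|^2\leq\int\Big(\frac43\,\tau|\n F|^2+\frac14|\n\tau|^2\Big).
$$
\end{pro}

\begin{proof}
Now let $K_{ijk}=\n_iT_{jk}$ and $C_{ijk}=K_{ijk}-K_{jik}$. On the unit sphere,
$$
\sum_i(\n^2_{ij}-\n^2_{ji})T_{ik}=nT^\circ_{jk}.
$$
Pairing with $T_{jk}$, integrating by parts and using \eqref{eq:conservation}, we find
\begin{equation}\label{eq:Tid}
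n\int|T^\circ|^2=\int\Big(\frac14|\n\tau|^2-\sum_{i,j,k}K_{ijk}K_{jik}\Big).
\end{equation}
Since $K$ is symmetric in its last two indices,
$$
|C|^2+6\sum_{i,j,k}K_{ijk}K_{jik}=\frac23\sum_{i,j,k}(K_{ijk}+K_{jki}+K_{kij})^2\geq0.
$$
Thus the integrand on the right of \eqref{eq:Tid} is at most $\frac14|\n\tau|^2+\frac16|C|^2$.

The tensor $C$ is the sum over $\alpha$ of the tensors of Lemma \ref{lem:curl}, formed with $\om=F^\alpha$ and $H=(\n F)^\alpha$. The assumption of that lemma is the Bianchi identity. Hence
$$
|C|\leq\sqrt8\sum_\alpha|F^\alpha|\,|(\n F)^\alpha|\leq\sqrt{8\tau}\,|\n F|,
$$
and the proposition follows.
\end{proof}

\subsection{Parallelism of the curvature}

We can now prove a quantitative form of Theorem \ref{thm:integral}.

\begin{thm}\label{thm:quant}
Let
$$
\varepsilon_n=\frac{7n^2-46n+60}{3(n-3)(n^2-4)}.
$$
Then $\varepsilon_n>0$ for all $n\geq5$, and
\begin{equation}\label{eq:quant}
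\frac{n-2}{N}\int\tau^2(\tau-N)\geq\varepsilon_n\int\tau|\n F|^2+\frac38\int|\n\tau|^2.
\end{equation}
\end{thm}

\begin{proof}
Substitute Proposition \ref{pro:algebra} into \eqref{eq:weighted}, and apply Propositions \ref{pro:P} and \ref{pro:T}. This gives
$$
\frac{n-2}{N}\int\tau^2(\tau-N)\geq\Big(1-\frac{4a_n}{3n}-\frac{2b_n}{n-1}\Big)\int\tau|\n F|^2+\Big(\frac12-\frac{a_n}{4n}\Big)\int|\n\tau|^2.
$$
By \eqref{eq:ab}, we have $a_n<n/2$, so the second coefficient exceeds $\frac38$. The first coefficient is
$$
1-\frac{2(n-1)(n-4)}{3(n^2-4)}-\frac{n}{3(n-3)}=\varepsilon_n.
$$
Finally, $7n^2-46n+60=7(n-5)^2+24(n-5)+5>0$.
\end{proof}

The inequality of Theorem \ref{thm:integral} is contained in \eqref{eq:quant}. If equality holds in Theorem \ref{thm:integral}, then \eqref{eq:quant} shows that $\tau$ is constant and $\tau|\n F|^2\equiv0$. Whether or not this constant is zero, we conclude that $\n F\equiv0$. This completes the proof of Theorem \ref{thm:integral}.

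\section{Parallel Yang--Mills fields and the proofs of Theorems 1.2 and 1.3}

\subsection{Classification of parallel fields}

The first assertion below is a standard consequence of the holonomy theorem. We include the argument.

\begin{pro}\label{pro:parallel}
If $\n F\equiv0$, then $Q$ is isomorphic, as a bundle with connection, to $Q_\rho$ for some homomorphism $\rho:\so(n)\to\g$. If $\g$ satisfies \eqref{eq:norm} and $\rho\neq0$, then $\la(\rho)\geq1$.
\end{pro}

\begin{proof}
Let $\hat Q$ be the fiber product of the spin frame bundle and $Q$, with the product connection. At each point of $\hat Q$, the field $F$ is represented by a linear map $\so(n)\to\g$. Since $\n F=0$, this map is constant along horizontal curves. So it equals a fixed map $\rho$ on a holonomy bundle $\hat Q_0\subset\hat Q$. By \eqref{eq:ricci}, $\rho$ is a homomorphism.

On $\hat Q_0$, the values of the curvature form of $\hat Q$ span $\{(\om,\rho(\om)):\om\in\so(n)\}$. As $\Sp^n$ is simply connected, the Ambrose--Singer theorem \cite{A-S} shows that the holonomy group is the graph of the corresponding homomorphism $\Spin(n)\to G$. Hence the first projection identifies $\hat Q_0$ with the spin frame bundle. The second projection is then an equivariant map to $Q$ which preserves horizontal spaces. Thus $Q\cong Q_\rho$.

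Finally, \eqref{eq:norm}, \eqref{eq:theta-rel} and \eqref{eq:lambda} give
$$
2\la(\rho)=|[\rho(\theta_1),\rho(\theta_2)]|^2\leq2\la(\rho)^2.
$$
So $\la(\rho)\geq1$ unless $\rho=0$.
\end{proof}

\subsection{Classification of the equality case}

\begin{pro}\label{pro:weights}
Let $\rho:\so(n)\to\so(r)$ be a representation with $\la(\rho)=1$. Up to a trivial summand, $\rho$ is the standard representation, or $5\leq n\leq8$ and $\rho$ is a real spin representation of dimension $8$.
\end{pro}

\begin{proof}
Use the Cartan subalgebra spanned by $e_{12},e_{34},\dots$, and write the weights of the complexification of $\rho$ as $\mu=(\mu_1,\dots,\mu_{[n/2]})$. The coordinates of a weight are either all integers or all halves of odd integers. The weights are invariant under permutations of the coordinates and under $\mu\mapsto-\mu$. Counting with multiplicity, \eqref{eq:lambda} becomes
$$
\sum_{\mu_1>0}\mu_1^2=1.
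$$
This leaves two cases.

Suppose first that there is exactly one weight with $\mu_1>0$, and that it has $\mu_1=1$. This weight is fixed by the Weyl group of $\so(n-2)$, which acts on the remaining coordinates without nonzero fixed vectors. So it equals $(1,0,\dots,0)$. Consequently, the nonzero weights are those of the standard representation, each with multiplicity one. Thus $\rho$ is the sum of the standard representation and a trivial one.

Otherwise there are exactly four weights with $\mu_1>0$, all with $\mu_1=\frac12$. Then every nonzero weight has the form $(\pm\frac12,\dots,\pm\frac12)$, and there are eight of them. So the nontrivial part of $\rho$ is a sum of spin representations, of total real dimension $8$. By the dimensions recalled in Section \ref{subsec:examples}, it is irreducible and $n\leq8$.
\end{proof}

\subsection{Proof of Theorem 1.2}

If $\tau\leq N$ everywhere, then the integrand in Theorem \ref{thm:integral} is nonpositive. Equality therefore holds, and $\n F\equiv0$. By Proposition \ref{pro:parallel}, the bundle $E$ is associated with a representation $\rho$, and \eqref{eq:lambda} gives $\la(\rho)\leq1$. So either $\rho=0$ or $\la(\rho)=1$. In the first case $E$ is trivial and flat. In the second case Proposition \ref{pro:weights} yields the remaining bundles in the list, and their eigenvalues were computed in Section \ref{subsec:examples}. \qed

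\begin{rem}
For a general structure group satisfying \eqref{eq:norm}, the same argument shows that a non-flat Yang--Mills connection with $|F|^2\leq\binom n2$ is isomorphic to $Q_\rho$ for an isometric homomorphism $\rho:\so(n)\to\g$.
\end{rem}

\subsection{Proof of Theorem 1.3}

It suffices to show that $\n F\equiv0$. Indeed, by \eqref{eq:lambda}, either assumption then gives $\la(\rho)\leq1$, and we conclude as above.

Assume (i). Since $S^g$ is a compression of $S$, we have $\det S^g\leq\la_1\la_2\la_3\leq1$. Hence
$$
\sqrt{\det S^g}\leq(\det S^g)^{1/3}\leq\frac{\sigma_1}{3}.
$$
Lemmas \ref{lem:average} and \ref{lem:moments} now give $\Phi\leq2(n-2)\tau$. Integrating \eqref{eq:bochner}, we obtain $\n F\equiv0$.

Assume (ii). We take all norms with respect to the volume measure normalized to have total mass one. Put $p=q/2$ and $s=\frac{2p}{p-1}$, so that (ii) reads $\|\tau\|_p\leq N$. Since $p\geq n/2$, we have $2<s\leq\frac{2n}{n-2}$. In this range, the sharp Sobolev inequality on $\Sp^n$ \cite{Be} states that
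$$
\|u\|_s^2\leq\|u\|_2^2+\frac{s-2}{n}\|\n u\|_2^2.
$$
We also have $p-1\geq\frac{16(n-2)}{3n}$. Indeed, for $n\leq12$ we have $p-1=5>\frac{40}9$, and for $n\geq13$ we have $p-1\geq\frac{11}2>\frac{16}3$. Equivalently, $\frac{s-2}{n}\leq\frac{3}{8(n-2)}$. Applying the Sobolev inequality to $u=\tau$, followed by \eqref{eq:quant} and H\"older's inequality, we get
$$
\|\tau\|_s^2+\frac{\varepsilon_n}{n-2}\big\|\tau|\n F|^2\big\|_1\leq\frac1N\|\tau^3\|_1\leq\frac1N\|\tau\|_p\|\tau\|_s^2\leq\|\tau\|_s^2.
$$
Thus $\tau|\n F|^2\equiv0$. Since $|\n\tau|^2\leq4\tau|\n F|^2$, the function $\tau$ is constant, and $\n F\equiv0$ follows. \qed

\section{The structure group $SU(2)$ and the proof of Theorem 1.4}

Throughout this section, $\g=\su(2)=\Lambda^2_+\R^4$, with the orthonormal basis \eqref{eq:theta}. We write $F=\sum_{a=1}^3\om_a\otimes\theta_a$, where the $\om_a$ are real $2$-forms. The fundamental matrix now has rank at most three, and this allows a better estimate of the cubic term.

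\subsection{The cubic term}

\begin{lem}\label{lem:su2}
We have $\Phi^2\leq\frac83\,\tau(\tau^2+|P|^2)$.
\end{lem}

\begin{proof}
By \eqref{eq:bochner} and \eqref{eq:theta-rel},
$$
\Phi=6\sqrt2\,\lan[\om_1,\om_2],\om_3\ran=2\sqrt2\sum_{\rm cyclic}\lan[\om_1,\om_2],\om_3\ran.
$$
So the Cauchy inequality gives
\begin{equation}\label{eq:K}
\Phi^2\leq4\tau\sum_{a,b}|[\om_a,\om_b]|^2.
\end{equation}

Choose Hermitian matrices $\gamma_1,\dots,\gamma_n$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Let $c$ be the linear map on even forms which sends $e_{i_1}\wedge\cdots\wedge e_{i_k}$ to $\gamma_{i_1}\cdots\gamma_{i_k}$ for $i_1<\cdots<i_k$. It is isometric for the Hilbert--Schmidt norm defined by the normalized trace. The matrices $c_a=c(\om_a)$ are skew-Hermitian, and
$$
[c_a,c_b]=2c([\om_a,\om_b]),\qquad Z:=\sum_ac_a^2=-\tau\Id+c(P).
$$
In particular, $\|Z\|^2=\tau^2+|P|^2$. The parallelogram law gives
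$$
\sum_{a,b}\|[c_a,c_b]\|^2+\sum_{a,b}\|c_ac_b+c_bc_a\|^2=4\sum_{a,b}\|c_ac_b\|^2=4\|Z\|^2.
$$
The second sum is at least $4\sum_a\|c_a^2\|^2\geq\frac43\|Z\|^2$. Therefore
$$
\sum_{a,b}|[\om_a,\om_b]|^2\leq\frac23(\tau^2+|P|^2),
$$
and the lemma follows from \eqref{eq:K}.
\end{proof}

\subsection{Proof of Theorem 1.4}

By Lemma \ref{lem:su2} and the arithmetic--geometric mean inequality,
$$
\tau\Phi\leq\frac{n-1}{2}(\tau^2+|P|^2)+\frac{4\tau^3}{3(n-1)}.
$$
We substitute this into \eqref{eq:weighted}. By Proposition \ref{pro:P}, the term $\frac{n-1}2\int|P|^2$ is at most $\int\tau|\n F|^2$. What remains is
$$
\frac12\int|\n\tau|^2\leq\frac{4}{3(n-1)}\int\tau^2\Big(\tau-\frac38(n-1)(3n-7)\Big),
$$
which proves the inequality.

For $n=5$ the constant equals $12$. To see that it is attained, let $h:\Sp^5\to\C P^2$ be the Hopf fibration. The base is an Einstein manifold of scalar curvature $24$, and its anti-self-dual Weyl tensor vanishes. So its curvature operator preserves $\Lambda^2_\pm$ and equals $2\Id$ on $\Lambda^2_-$. Take the component of the Levi-Civita connection in the factor $\Lambda^2_-\cong\su(2)$ of $\so(4)$. Its curvature $F_0$ is anti-self-dual, with $|F_0|^2=3\cdot2^2=12$.

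The pull-back $F=h^*F_0$ also has $|F|^2\equiv12$. If $\zeta$ is the unit contact form on $\Sp^5$, then $*F=\pm\zeta\wedge F$. The form $d\zeta$ is the pull-back of a multiple of the K\"ahler form, which is self-dual. Hence
$$
d^\n{*F}=\pm\,d\zeta\wedge F=0,
$$
and $F$ is a Yang--Mills field. Its structure group lifts from $SO(3)$ to $SU(2)$, because $H^2(\Sp^5;\mathbb Z_2)=0$. \qed

\end{document}
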